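\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}
\title{All Graded Lie Symmetries of the Galilean $S$-Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free L\'evy-Leblond equation is invariant under a super Schr\"odinger algebra and under a $\Z_2\times\Z_2$-graded Lie superalgebra. We determine which graded symmetries can survive when non-relativistic particles interact.

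In $d\ge2$ space dimensions we prove a Galilean version of the theorems of Coleman--Mandula and of Haag--\L opusza\'nski--Sohnius, for arbitrary masses, spins and color gradings. The amplitude need not be analytic or invertible. Apart from smoothness, we only require that no particle is free and that the particles do not form two mutually non-interacting groups. Every additive symmetry is then a sum of Schr\"odinger generators, a constant matrix, and supercharges linear in position and momentum. The supercharges are governed by a rotation-invariant orthogonal multiplication.

We also prove the Galilean counterpart of Nahm's classification. The conformal supercharges fall into four families and four exceptional cases. For $d\ge5$ only the orthosymplectic family remains. Every case is a symmetry of an interacting unitary two-body $S$-matrix. The $\Z_2\times\Z_2$-graded symmetry of the free L\'evy-Leblond equation forbids scattering, while other $\Z_2\times\Z_2$-graded Schr\"odinger superalgebras allow it.
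\end{abstract}

\section{Introduction}

In this paper we classify the graded symmetries which are compatible with the scattering of non-relativistic particles.

Aizawa, Kuznetsova, Tanaka and Toppan \cite{aktt,aktt2} found that the free L\'evy-Leblond equation \cite{ll} is invariant under a $\Z_2\times\Z_2$-graded color Lie superalgebra, in the sense of \cite{rw,sch}. They proposed non-relativistic physics, which has no spin-statistics theorem \cite{ll2}, as the natural place to look for such symmetries. Further gradings and an external harmonic potential were treated in \cite{ryan}. A free particle, however, has a whole Weyl algebra of symmetries \cite{bmm}, in which many graded algebras can be found. The physical question is which of them can be symmetries of particles that interact.

For relativistic particles the answer consists of three classical results. Coleman and Mandula \cite{cm} determined the bosonic symmetries of the $S$-matrix. Haag, \L opusza\'nski and Sohnius \cite{hls} determined its supersymmetries. Nahm \cite{nahm} classified the superconformal algebras. The first two results were extended to $\Z_2^n$-gradings by Ito and Nago \cite{in}.

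To our knowledge the corresponding Galilean theorems have been missing. Additive scattering invariants were studied, in particular for classical point particles, by Requardt \cite{req} and by Mackrodt and Reeh \cite{mr}. For supersymmetry one has constructions. Super Schr\"odinger algebras appeared for the spinning particle \cite{ggt} and in Chern--Simons theory \cite{llm}. Duval and Horv\'athy \cite{dh} wrote down the conditions on the supercharges and solved them under an Ansatz. They obtained an orthosymplectic family for every $d$ and an exotic family for $d=2$. More examples arise as subalgebras of relativistic superconformal algebras \cite{sy,ss}.

The relativistic conclusions do not carry over. In a Galilean theory spin can be mixed with internal symmetries, massive particles can be conformally invariant, and supercharges can have any spin. The usual hypothesis that every two-particle state scatters is also unsuitable. It fails for the unitary Fermi gas, the basic interacting Schr\"odinger-invariant theory \cite{msw}, where only the spin singlet scatters.

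Our results are the following.
\begin{itemize}
\item[{\em i})] Theorem \ref{main} gives the form of every additive symmetry of an interacting Galilei-invariant $S$-matrix, for $d\ge2$. A symmetry is not assumed to be a differential operator, or to lie in a finite-dimensional algebra. For short-range forces our interaction hypothesis is necessary as well as sufficient.
\item[{\em ii})] Theorem \ref{list} classifies the supercharges in the conformal case, with no Ansatz. The list contains the algebras of \cite{dh,sy,ss} just mentioned. It also contains a continuous family and three exceptional cases which we have not found in the literature.
\item[{\em iii})] Theorem \ref{exist} shows that every system of supercharges allowed by these two theorems is conserved by an interacting unitary two-body $S$-matrix.
\item[{\em iv})] Theorem \ref{color} extends the classification to color gradings. Corollary \ref{lle} applies it to the question raised by \cite{aktt}.
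\end{itemize}

From \cite{cm} we take the plan of reducing first to differential operators in momentum space and then to translation-invariant charges. From \cite{hls} we take the idea of controlling a supercharge through its square. Garber and Reeh \cite{gr} showed, for relativistic scalar particles, that analyticity can be replaced by scattering on an open set. In our setting both the charges and the amplitudes are matrices, and the amplitudes may have a large kernel. We handle this by applying Boltzmann's theorem on collision invariants to the eigenvalues of a charge, and by recovering the charge from the trace of its square. Color gradings are reduced to the $\Z_2$-graded case by Scheunert's twist \cite{sch}.

The paper is organized as follows. Section {\bf 2} contains the definitions. In Section {\bf 3} we determine the symmetry operators, and in Section {\bf 4} the conformal supercharges. The interacting models are constructed in Section {\bf 5}. Section {\bf 6} treats color gradings and the L\'evy-Leblond equation. The scope of the results is discussed in the Conclusions. Appendix {\bf A} contains a computation with highest weights. Appendix {\bf B} shows that the list of Section {\bf 4} also follows from unitarity alone, without scattering theory.

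\section{On Galilean $S$-matrices and their symmetry operators}

Throughout the paper $d\ge2$. The one-particle space is $L^2(\R^d,V)$ in the momentum representation, with $x=i\partial_p$. Here $V$ is a finite-dimensional Hilbert space. Until Section {\bf 6} it is $\Z_2$-graded, with grading operator $Z$. It carries two commuting even Hermitian matrices, the mass $m>0$ and the internal energy $u$. It also carries an even unitary representation of $so(d)$, the spin, which commutes with both. We write $V_{m_1}$ for the eigenspace of $m$ with eigenvalue $m_1$, and we set
\begin{gather*}
P=p,\qquad G=mx,\qquad J=x\wedge p+\text{spin},\qquad H=H_0+u,\\
H_0=\frac{p^2}{2m},\qquad D=\frac14(x\cdot p+p\cdot x),\qquad K=\frac12mx^2 .
\end{gather*}
The operators $m,P,G,J,H$ span the Galilei algebra. The operators $m,P,G,J,H_0,D,K$ span the Schr\"odinger algebra $sch(d)$. A one-particle operator $A$ of parity $|A|$ acts additively on two particles by
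\[
\Delta(A)=A\otimes1+Z^{|A|}\otimes A .
\]

\subsection{The $S$-matrix}

An {\em $S$-matrix} is a bounded even operator $S$ on $L^2(\R^d,V)^{\otimes2}$ which commutes with the Galilei group. It need not be unitary, so particle production is allowed. An operator given only on the graded-symmetric tensors is extended by the identity on their complement.

By invariance, the kernel of $S$ is supported on the {\em collisions} $(p_1,p_2)\to(p_3,p_4)$. Their masses satisfy $m_1+m_2=m_3+m_4$, and
\begin{gather}
p_1=m_1v+k,\quad p_2=m_2v-k,\quad p_3=m_3v+k',\quad p_4=m_4v-k',\label{coll}\\
\frac{p_3^2}{2m_3}+\frac{p_4^2}{2m_4}-\frac{p_1^2}{2m_1}-\frac{p_2^2}{2m_2}=\eta .\label{energy}
\end{gather}
The number $\eta$ lies in the finite set of differences of eigenvalues of $\Delta(u)$. Equation \eqref{energy} involves only $|k|$ and $|k'|$. The four masses and $\eta$ define a {\em channel}.

We call $S$ {\em regular} if there is an open dense set $I\subset(0,\infty)$ with the following two properties.
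\begin{itemize}
\item[(R1)] Let ${\cal D}$ be the space of two-particle test functions supported where the relative momentum satisfies $|k|\in I$. Then $S$ and $S^\dagger$ map ${\cal D}$ into $C_c^\infty$.
\item[(R2)] Call a collision {\em regular} if $|k|,|k'|\in I$ and $k,k'$ are linearly independent. Near each regular collision, the kernel of $S$ is the product of the delta functions of momentum conservation and of \eqref{energy} with a smooth {\em amplitude}
\[
T(k',k):V_{m_1}\otimes V_{m_2}\to V_{m_3}\otimes V_{m_4}.
\]
\end{itemize}
The amplitude depends on the channel. By boost invariance it does not depend on $v$. The set $I$ removes thresholds, and the amplitude may be singular in the forward and backward directions.

We call a regular $S$ {\em connected} if two further conditions hold.
\begin{itemize}
\item[(C1)] {\em No particle is free.} If $\psi\in V_{m_1}$ and $T(k',k)(\psi\otimes\chi)=0$ for all regular collisions and all $\chi$, then $\psi=0$.
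\item[(C2)] {\em The theory does not split.} There is no orthogonal decomposition $V=V'\oplus V''$ into non-zero graded $m$-invariant subspaces such that the only non-zero blocks of the amplitudes are $V'\otimes V'\to V'\otimes V'$ and $V''\otimes V''\to V''\otimes V''$.
\end{itemize}
The amplitude of the unitary Fermi gas is a multiple of the singlet projector, so this theory is connected.

A {\em symmetry} of $S$ is a homogeneous operator $A$, whose kernel is any tempered distribution, such that
\begin{equation}\label{cons}
\langle S^\dagger\Psi',\Delta(A)\Psi\rangle=\langle\Psi',\Delta(A)S\Psi\rangle\qquad(\Psi,\Psi'\in{\cal D}),
\end{equation}
and such that the same holds for $A^\dagger$. Sums of symmetries are also called symmetries.

\subsection{Supercharge systems}

A {\em supercharge system} $(E,W)$ consists of a finite-dimensional Euclidean space $W$ with an orthogonal action of $so(d)$, and of a rotation-invariant subspace $E\subset{\rm Hom}(\R^d,W)$. We require that the images of the maps in $E$ span $W$, and that
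\begin{equation}\label{hurwitz}
a^Ta=|a|^2\,1\qquad(a\in E)
\end{equation}
for a Euclidean norm on $E$. Thus $(a,y)\mapsto a(y)$ is an orthogonal multiplication in the sense of Hurwitz. We put $N=\dim E$ and $n=\dim W$.

Suppose that $W$ is realized by odd Hermitian matrices on $V$ which commute with $m$ and satisfy
\begin{equation}\label{cliff}
\{w,w'\}=2\langle w,w'\rangle .
\end{equation}
Let $a_j\in W$ be the image under $a$ of the $j$-th basis vector of $\R^d$, and define
\[
Q^+_a=\frac1{\sqrt m}\sum_ja_jp_j,\qquad Q^-_a=\sqrt m\sum_ja_jx_j .
\]
Then $(Q_a^+)^2=2|a|^2H_0$ and $(Q_a^-)^2=2|a|^2K$. Moreover,
\begin{equation}\label{QS}
\{Q^+_a,Q^-_b\}=\sum_{j,l}\langle a_j,b_l\rangle\{p_j,x_l\}-\frac i2\sum_j[a_j,b_j].
\end{equation}
Since $\sum_j[[a_j,b_j],w]=4(ab^T-ba^T)w$, it follows that
\begin{equation}\label{triple}
[\{Q^+_a,Q^-_b\},Q^+_c]=-2i\,Q^+_{[abc]},\qquad [abc]=ab^Tc-ba^Tc-cb^Ta .
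\end{equation}
We call the system {\em closed} if $[abc]\in E$ for all $a,b,c\in E$.

\section{Symmetries of an interacting $S$-matrix}

\begin{theorem}\label{main}
Let $S$ be regular and connected. Its symmetries commute with $m$ and form a finite-dimensional Lie superalgebra $\g$ with the following properties.
\begin{itemize}
\item[i)] Every even symmetry is a linear combination of $P,G,J,H_0,D,K$ with scalar coefficients, plus a constant matrix.
\item[ii)] There is a supercharge system $(E,W)$, realized as in \eqref{cliff} and with $\sqrt m\,W\subset\g$, such that every Hermitian odd symmetry has the form
\[
Q^+_a+Q^-_b+q,\qquad a,b\in E,\quad q\ \text{a constant matrix}.
\]
Every $a\in E$ occurs in a symmetry with $b=0$.
\item[iii)] If a symmetry with $b\ne0$ exists, then $K\in\g$. If $K\in\g$, then $\g$ contains $sch(d)$ and all $Q_a^\pm$ with $a\in E$, and the system $(E,W)$ is closed.
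\end{itemize}
\end{theorem}

Connectedness cannot be weakened. Suppose that $S$ is a contraction which commutes with the exchange of the particles, and that $S-1$ is given entirely by its amplitudes, as for short-range forces. If (C1) fails, every operator acting on the free particles alone is a symmetry. If (C2) fails, the momentum of the particles in $V'$ is separately conserved. In both cases {\em i}) is false.

The proof occupies the rest of this section.

\subsection{Reduction to differential operators}

\begin{lemma}\label{local}
A symmetry $A$ commutes with $m$, and its kernel is supported on the diagonal.
\end{lemma}

\begin{proof}
Fix masses $m_0,m_1$ and momenta $p_0,p_1$ with $\ell=p_0-p_1\neq0$. We show that the block $A(q,p):V_{m_0}\to V_{m_1}$ vanishes near $(q,p)=(p_1,p_0)$.

Take a regular collision $(p_1,p_2)\to(p_3,p_4)$. We shall use \eqref{cons} with $\Psi$ of masses $(m_0,m_2)$ supported near $(p_0,p_2)$, and $\Psi'$ of masses $(m_3,m_4)$ supported near $(p_3,p_4)$. The equation has four terms, since $A$ acts on either particle, before or after $S$. In each term $A$ leaves the momentum of the other particle unchanged. For small supports, the three terms other than $\langle S^\dagger\Psi',(A\otimes1)\Psi\rangle$ therefore vanish unless one of
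\[
(p_0,p_2-\ell)\to(p_3,p_4),\qquad(p_0,p_2)\to(p_3+\ell,p_4),\qquad(p_0,p_2)\to(p_3,p_4+\ell)
\]
is a collision in some channel. Subtract the energy balance \eqref{energy} of the given collision. The three possibilities then require, for $j=2,3,4$ respectively,
\begin{equation}\label{bad}
\frac{(p_j\mp\ell)^2}{2m_*}-\frac{p_j^2}{2m_j}=c .
\end{equation}
Here $m_*$ and $c$ range over finite sets which do not depend on $p_2,p_3,p_4$. Since $\ell\ne0$, the left-hand side is a non-constant polynomial in $p_j$.

With $p_1$ fixed we have $v=(p_1-k)/m_1$, and each of $p_2,p_3,p_4$ is a submersive function of the regular collision $(k,k')$. For $p_2$ this holds because $k$ can be varied freely. For $p_3$ and $p_4$ it holds because the variations $\delta k\perp k$ and $\delta k'\perp k'$ together span $\R^d$. Hence, on a dense set of regular collisions, all the equations \eqref{bad} fail and the relative momentum of $(p_0,p_2)$ has length in $I$.

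For these collisions \eqref{cons} reduces to $\langle S^\dagger\Psi',(A\otimes1)\Psi\rangle=0$, and only the given channel contributes. The intermediate momentum is $q=p_3+p_4-p_2$, and $(q,k,k')$ are linear coordinates on the space of triples $(p_2,p_3,p_4)$. In the coordinates $(q,p,k,k')$ the vanishing distribution is the product of $A(q,p)$ with a distribution in $(k,k')$ alone, namely $T$ times the energy delta function. Thus
\[
T(k',k)\,\big(A(q,p)\otimes1\big)=0\qquad\text{for $(q,p)$ near $(p_1,p_0)$}.
\]
By (C1), the continuity of $T$ and the finite dimension of $V$, there are finitely many of these collisions for which the maps $\psi\mapsto T(k',k)(\psi\otimes\,\cdot\,)$ have no common kernel. So $A$ vanishes near $(p_1,p_0)$.

The conjugate of $A$ by a boost with velocity $y$ is again a symmetry. Its block $V_{m_0}\to V_{m_1}$ is supported both on $q=p$ and on $q-p=(m_1-m_0)y$. The block therefore vanishes unless $m_0=m_1$.
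\end{proof}

A tempered kernel has finite order. By Lemma \ref{local}, a symmetry is thus a differential operator in $p$ of finite order, with distributions as coefficients. Averaging its boosts against a test function makes the coefficients smooth and preserves \eqref{cons}. The symmetry is a limit, in the sense of distributions, of such averages.

From now on let $\g$ denote the space of finite-order differential operators in $p$, with smooth coefficients commuting with $m$, whose homogeneous parts and their adjoints satisfy \eqref{cons}. No growth condition is imposed. It suffices to prove the theorem for this space, because a finite-dimensional space of distributions is closed.

For $A\in\g$ the operator $\Delta(A)$ preserves ${\cal D}$. For $\Psi\in{\cal D}$, the smooth functions $S\Delta(A)\Psi$ and $\Delta(A)S\Psi$ agree on an open dense set, hence everywhere. Therefore $\g$ is a Lie superalgebra. It contains the Galilei algebra and is spanned by Hermitian elements.

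\subsection{The translation-invariant symmetries}

We need a local form of Boltzmann's theorem on collision invariants.

\begin{lemma}\label{boltz}
Let $b_1,\dots,b_4$ be smooth real functions such that $b_1(p_1)+b_2(p_2)=b_3(p_3)+b_4(p_4)$ for all collisions near a regular one. Then, near the four momenta,
\begin{equation}\label{quad}
b_j(p)=\lambda\frac{p^2}{2m_j}+\xi\cdot p+c_j ,
\end{equation}
with $\lambda\in\R$ and $\xi\in\R^d$ independent of $j$.
\end{lemma}

\begin{proof}
Put $f(y)=\nabla b_1(m_1y)$ and $g(z)=\nabla b_2(m_2z)$. Moving $k$ on its sphere, with $v$ and $k'$ fixed, gives
\[
(f(y)-g(z))\wedge(y-z)=0
\]
on an open set of pairs $(y,z)$. Let $e_j$ be the basis vectors of $\R^d$. Applying $\partial_{y_i}\partial_{z_j}$ gives $\partial_if(y)\wedge e_j=e_i\wedge\partial_jg(z)$ for all $i,j$. Since $d\ge2$, the functions $f$ and $g$ are affine, and the identity extends to all $y,z$. Setting $z=0$ or $y=0$ gives $f(y)=\lambda y+\xi$ and $g(z)=\lambda'z+\xi$. The identity then forces $\lambda=\lambda'$.

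The same argument applies to the outgoing pair. With $M=m_1+m_2$, the sum $b_1+b_2$ equals $M(\lambda v^2/2+\xi\cdot v)$ plus a function of $k$. Varying $v$ shows that the two pairs have the same $\lambda$ and $\xi$.
\end{proof}

\begin{lemma}\label{transl}
Every multiplication operator $B(p)$ in $\g$ is a polynomial of degree at most two. If it is even, then $B=\lambda H_0+\xi\cdot P+C$, with scalar $\lambda,\xi_j$ and a constant matrix $C$.
\end{lemma}

\begin{proof}
{\em Eigenvalues.} Let $B$ be even and Hermitian. On regular collisions \eqref{cons} reads
\begin{equation}\label{intertw}
\big(B(p_3)\otimes1+1\otimes B(p_4)\big)\,T=T\,\big(B(p_1)\otimes1+1\otimes B(p_2)\big).
\end{equation}
For each mass there is an open dense set of momenta on which the eigenvalues of $B$ have locally constant multiplicities. There the eigenvalues and eigenprojectors are smooth.

Take such a momentum $p_1$ and an eigenvalue $b_1$, with projector $\Pi_1$. By (C1) there is a regular collision with $T(\Pi_1(p_1)\otimes1)\ne0$. After an arbitrarily small change of $v$ this remains true, and all four momenta lie in the open dense sets. Choose eigenprojectors such that $(\Pi_3\otimes\Pi_4)T(\Pi_1\otimes\Pi_2)\ne0$. By \eqref{intertw}, the four eigenvalues satisfy the hypothesis of Lemma \ref{boltz}. Hence, on an open dense set of momenta, all eigenvalues of $B$ are locally of the form \eqref{quad}.

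{\em Polynomiality.} The fifth derivatives of $\tr B(p)^2$ now vanish on a dense set. So this function is a polynomial of degree at most four. Likewise $\tr B(p)$ is a polynomial of degree at most two. If $B$ is odd and Hermitian, we apply the last statement to the even element $B^2\in\g$. Thus $\tr B(p)^2$ is a polynomial of degree at most four for either parity.

Choose a finite set of momenta on which such polynomials are determined. If a homogeneous Hermitian $B$ vanishes on this set, then $\tr B^2\equiv0$, and so $B=0$. The multiplication operators in $\g$ therefore form a finite-dimensional space.

The boosts act on this space by the commuting operators $m\partial_{p_j}$. Their joint spectrum is a finite rotation-invariant subset of $\C^d$, so it is $\{0\}$. These operators are thus nilpotent, and every $B$ is a polynomial. The bound on $\tr B^2$ shows that its degree is at most two.

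{\em Degree at most one.} Let $B$ be even, Hermitian and affine in $p$. On each mass eigenspace its characteristic polynomial factors, on an open set and hence identically, with roots of the form \eqref{quad}. The roots grow at most linearly, so they are affine.

Near a generic point $p_*$ the lowest root is a single affine function $b$. Take $\psi\neq0$ with $B(p_*)\psi=b(p_*)\psi$. The function $\langle\psi,(B(p)-b(p))\psi\rangle$ is affine, non-negative near $p_*$ and zero at $p_*$. So it vanishes identically. Since $B-b\ge0$ near $p_*$, we get $B(p)\psi=b(p)\psi$ for all $p$. By induction on the orthogonal complement, $B$ is diagonal in a constant orthonormal basis of homogeneous mass eigenvectors. (This is the Hermitian case of a theorem of Motzkin and Taussky \cite{mt}.)

Let $\xi_r\cdot p+c_r$ be the diagonal entries. By \eqref{intertw} and Lemma \ref{boltz}, a non-zero matrix element of $T$ involves four basis vectors with the same $\xi_r$. By (C2), all the $\xi_r$ are equal.

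{\em Degree two.} Apply the preceding case to the derivatives $m\partial_{p_j}B$. It shows that the quadratic part of $B$ is $f(p)/m$ for a scalar quadratic form $f$. The roots of the characteristic polynomial again have the form \eqref{quad}, so $f=\lambda p^2/2$. Then $B-\lambda H\in\g$ has degree at most one.
\end{proof}

\subsection{The even symmetries}

Every $A\in\g$ has polynomial coefficients. Indeed, its top-order coefficients are obtained by repeated commutators with $P$. By Lemma \ref{transl} they are polynomials of degree at most two. A commutator with $G_j$ differentiates all coefficients, so three such commutators lower the order. The claim follows by induction on the order.

We now represent operators by their Weyl symbols, which are matrix polynomials in $x$ and $v=p/m$. The word {\em degree} refers to these symbols. Commutators with $P$ and $G$ show that $\g$ is closed under $\partial_x$ and $\partial_v$. On symbols of bounded degree, $\ad H$ is the sum of the commuting operators $\ad H_0$, which is nilpotent, and $\ad u$, which is semisimple. Each is therefore a polynomial in $\ad H$. Hence $\g$ is also closed under
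\[
\tau=v\cdot\partial_x .
\]
Let $A\in\g$ be even.

{\em Degree at most one.} Write $A=C\cdot x+C'\cdot v+C_0$. Lemma \ref{transl}, applied to $\tau A=C\cdot v$, shows that each $C_j$ is a multiple of $m$. After subtracting a combination of the $G_j$, the same lemma shows that each $C'_j$ is a multiple of $m$. So $A$ has the form stated in {\em i}). By differentiation, the leading part of any non-constant even element of $\g$ is $m$ times a scalar polynomial.

{\em The quadratic parts.} We claim that in degree two this polynomial lies in
\[
{\cal F}={\rm span}\{x^2,\ x\cdot v,\ v^2,\ x_iv_j-x_jv_i\}.
\]
Rotations act completely reducibly on symbols of bounded degree. If the claim failed, projection onto the rotation type of traceless symmetric tensors would give an element
\[
A=m\,(x^T\alpha x+x^T\beta v+v^T\gamma v)+C\cdot x+C'\cdot v+C_0
\]
of $\g$, with $\alpha,\beta,\gamma$ symmetric, traceless and not all zero. We apply Lemma \ref{transl} three times. From $\tau^2A=2m\,v^T\alpha v$ we get $\alpha=0$. From $\tau A=m\,v^T\beta v+C\cdot v$ we get $\beta=0$, and each $C_j$ is a multiple of $m$. From $A-C\cdot x$ we get $\gamma=0$. This is a contradiction.

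{\em There is no higher degree.} Otherwise differentiation would produce a non-zero cubic $f$ with all first derivatives in ${\cal F}$. The space ${\cal F}$ is bigraded, and symmetric under $x\leftrightarrow v$. So we may assume that $f$ is homogeneous of degree zero or one in $x$.

In the first case $\partial_{v_j}f=c_jv^2$. Then $c_iv_j=c_jv_i$, and $f=0$. In the second case $f=(c\cdot x)v^2$. Restricting $\partial_{v_j}f\in{\cal F}$ to $x=v$ shows that $(c\cdot v)v_j$ is a multiple of $v^2$. It vanishes at a non-zero real vector, so $c=0$.

{\em Degree two.} Let $A$ be Hermitian of degree two. After subtracting multiples of $J$ and $H$, its quadratic part is $c_1K+c_2D$. Its components of non-trivial rotation type have degree at most one, and have been dealt with. So we may assume that
\[
A=c_1K+c_2D+C\cdot x+C'\cdot v+C_0
\]
is rotation invariant. Differentiating, we see that the Hermitian matrices $C_j$ and $C_j'$ belong to $\g$. Their commutators with $A$ have degree at most one. Hence $[C_i,C_j]$ and $[C'_i,C'_j]$ are multiples of $m$. Being traceless, they vanish. The joint spectrum of the $C_j$ is finite and rotation invariant, so $C=0$. In the same way $C'=0$. This proves {\em i}).

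\subsection{The odd symmetries}

Let $Q\in\g$ be odd and Hermitian. Its leading symbol is Hermitian, and so has a non-zero square. Since $Q^2\in\g$ has degree at most two,
\[
Q=\sqrt m\sum_j(a_jv_j+b_jx_j)+q
\]
with constant Hermitian matrices $a_j,b_j,q$. In particular $\g$ is finite-dimensional.

Let $W$ be the real span of all the $a_j$ and $b_j$, as $Q$ varies. Differentiation gives $\sqrt m\,W\subset\g$. For $w\in W$, the even element $\{\sqrt m\,w,Q\}$ has the linear part $m\sum_j(\{w,a_j\}v_j+\{w,b_j\}x_j)$. By {\em i}) these anticommutators are scalars. So \eqref{cliff} defines a Euclidean structure on $W$, and $Q=Q_a^++Q_b^-+q$ with $a,b\in{\rm Hom}(\R^d,W)$.

Let $E$ be the space of those $a$ for which $Q_a^++q\in\g$ for some constant odd Hermitian $q$. It is rotation invariant. The square of $Q_a^++q$ has the quadratic part $m|a(v)|^2$, so {\em i}) gives \eqref{hurwitz}. If $b=0$ for all $Q$, this proves {\em ii}).

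Suppose that $b\ne0$ for some $Q$. Then $Q^2$ contains the term $m|b(x)|^2$. By {\em i}), $\g$ contains an element $A=K+cD+C_0$. Since $\tau A=2D+cH_0$ and $\tau^2A=2H_0$, both $H_0$ and $D$ belong to $\g$. Decomposing $A$ into eigenvectors of $\ad D$ gives $K\in\g$.

Finally let $K\in\g$. Then $D,H_0\in\g$ as above. The three terms $Q_a^+$, $Q_b^-$, $q$ of an odd symmetry have different eigenvalues under $\ad D$, so each belongs to $\g$. The operators $\ad K$ and $\ad H_0$ exchange $Q_a^+$ and $Q_a^-$, up to non-zero factors. Hence $a,b\in E$, and $Q^\pm_a\in\g$ for all $a\in E$. By \eqref{triple} the system is closed. This completes the proof of Theorem \ref{main}. \qed

\section{The super Schr\"odinger algebras}

We now classify the closed systems. We identify two systems if they differ by isometries of $W$ and of $\R^d$. The action of the rotations on $W$ can be any action which preserves $E$, and it is not recorded.

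In the table, $[\,\cdot\,]_j$ denotes the projection of $E\otimes\R^d$ onto total spin $j$, rescaled so that \eqref{hurwitz} holds, and $W$ is its image. In these entries $E=\HH$ carries spin $\frac12$ and $E=\R^3$ carries spin $1$. For $d=4$, spin refers to one factor $su(2)$ of $so(4)$. We identify $\R^2$ with $\C$ and $\R^4$ with $\HH$.

\begin{theorem}\label{list}
The non-zero closed supercharge systems are exactly the following, where $N,\nu\ge1$ and $0<\theta<\pi/4$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
 & d & E & a(y) & N & n & \text{algebra}\\ \hline
1&\text{any}&\R^N&a\otimes y&N&Nd&osp(N|2)\\
2&2&\C^\nu&ay&2\nu&2\nu&su(1,1|\nu)\\
3&2&\C&(ay\cos\theta,\ \bar ay\sin\theta)&2&4&osp(2|2)\\
4&4&\HH^\nu&ay&4\nu&4\nu&osp(4^*|2\nu)\\ \hline
5&3&\HH&[a\otimes y]_{1/2}&4&4&D(2,1;-3)\\
6&3&\HH&[a\otimes y]_{3/2}&4&8&D(2,1;3)\\
7&4&\HH&[a\otimes y]_{1}&4&12&D(2,1;2)\\
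8&4&\R^3&[a\otimes y]_{3/2}&3&8&osp(3|2)
\end{array}
\]
\end{theorem}

The last column names the algebra generated by the $Q_a^\pm$, up to its center. Our convention is that $D(2,1;1)=osp(4|2)$, with $\alpha$ the ratio of the couplings of the two compact $su(2)$ factors of $D(2,1;\alpha)$. These names are not used in the proof. Lines 1 and 2 are the families of Duval and Horv\'athy \cite{dh}. Lines 4 and 5 occur inside the relativistic algebras $osp(8^*|2\nu)$ and $F(4)$ \cite{sy,ss}. Lines 3, 6, 7 and 8 appear to be new as extensions of the Schr\"odinger algebra.

\subsection{The closure condition}

By \eqref{hurwitz},
\[
a^Tb=\langle a,b\rangle1+F(a,b),
\]
where $F$ is a two-form on $E$ with values in $so(d)$. Regard $F$ as a symmetric operator on $E\otimes\R^d$. Then $1+F$ is the Gram operator of the surjection $E\otimes\R^d\to W$. So $F$ determines the system, and $n$ is the rank of $1+F$. Conversely, every rotation-equivariant $F$ with $1+F\ge0$ defines a system.

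Let $\cyc$ denote the sum over the cyclic permutations of $a,b,c$. We have
\[
[abc]=\langle b,c\rangle a-\langle a,c\rangle b-\langle a,b\rangle c+\Phi(a,b,c),\qquad\Phi(a,b,c)=\cyc aF(b,c).
\]
The system is closed exactly when $\Phi$ takes its values in $E$. The case $F=0$ is line 1. From now on the system is closed and $F\ne0$.

For $e\in E$, the symmetric part of the matrix $e^T\Phi(a,b,c)$ gives
\begin{equation}\label{sym}
\frac12\cyc\{F(e,a),F(b,c)\}=\varphi(e,a,b,c)\,1,\qquad\varphi(e,a,b,c)=\langle e,\Phi(a,b,c)\rangle .
\end{equation}
The left-hand side is alternating in all four arguments, so $\varphi$ is a four-form.

A pair $(X,Y)\in so(W)\oplus so(d)$ acts on ${\rm Hom}(\R^d,W)$ by $c\mapsto Xc-cY$. The element $R_{ab}=(ab^T-ba^T,-F(a,b))$ preserves $E$, because
\begin{equation}\label{R}
R_{ab}\,c=\langle b,c\rangle a-\langle a,c\rangle b+\Phi(a,b,c).
\end{equation}
Any pair $R$ which preserves $E$ satisfies $[R,R_{ab}]=R_{Ra,b}+R_{a,Rb}$. So the $R_{ab}$ span a compact Lie algebra $\rr$. Let $\rho$ and $\pi$ be its representations on $E$ and on $\R^d$.

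By \eqref{R}, $R_{ab}b=a$ for orthonormal $a,b$. Therefore
\begin{equation}\label{trans}
E\ \text{is irreducible under }\rr,\qquad\dim\rho(\rr)\ge N-1 .
\end{equation}
The image $\pi(\rr)$ is the span of the values of $F$. It is rotation invariant, so it is a non-zero ideal of $so(d)$. For $d\ge3$, each simple factor of $\pi(\rr)$ lifts to a simple ideal $\s$ of $\rr$, with which we identify it.

\begin{lemma}\label{moment}
The ideal $\s$ has no non-zero fixed vector in $E$. There is a constant $t\ne0$ such that
\[
\tr\big(XF(a,b)\big)=t\,\langle\rho(X)a,b\rangle\qquad(X\in\s).
\]
\end{lemma}

\begin{proof}
Since $\varphi$ is a four-form, \eqref{R} gives $\langle R_{ab}c,e\rangle=\langle R_{ce}a,b\rangle$. So the rule $(R_{ab},X)\mapsto\langle\rho(X)a,b\rangle$ defines a symmetric invariant form on $\rr$. The form $\tr(\pi(X)\pi(Y))$ is also invariant. Both make $\s$ orthogonal to the complementary ideal, and they are proportional on $\s$.

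The second form is non-zero on $\s$. So is the first, since $\rho(\s)=0$ would make $\s$ central in $\rr$. This gives the formula. The fixed vectors of $\s$ form a proper $\rr$-invariant subspace, which is zero by \eqref{trans}.
\end{proof}

\subsection{Two special cases}

\begin{lemma}\label{vector}
If $d=3$ or $d\ge5$, then $E$ is not the vector representation of $\s=so(d)$.
\end{lemma}

\begin{proof}
Suppose that it is, and identify $E$ with $\R^d$. By Lemma \ref{moment}, $F(a,b)y=s\big((b\cdot y)a-(a\cdot y)b\big)$ with $s\ne0$. There is no invariant four-form, so $\Phi=0$.

For orthonormal $a,b,c$, evaluating $\Phi(a,b,c)$ on $c$ gives $a(b)=b(a)$. Hence $1=\langle a(b),b(a)\rangle=b\cdot F(a,b)a=-s$. It follows that $\langle a(a),b(b)\rangle=a\cdot F(a,b)b=-1$. The three unit vectors $a(a),b(b),c(c)$ would thus be pairwise opposite, which is impossible.
\end{proof}

The second case is $N=4$. Take an oriented orthonormal basis $e_1,\dots,e_4$ of $E$, and let $*$ be the Hodge operator on $\Lambda^2E$. Then $\Phi(e_1,e_2,e_3)=\sum_re_r\,(*F)(e_r,e_4)$, and similarly for the even permutations of the indices. The form $\varphi$ is a multiple of the volume form. Therefore a system with $N=4$ is closed if and only if
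\begin{equation}\label{four}
(1+F)(*F-\kappa)=0\qquad\text{for some }\kappa\in\R .
\end{equation}

Suppose that $d=3$ or $4$, that $\pi(\rr)=su(2)$, and that $E=\HH$ carries spin $\frac12$. With a suitable orientation, $*F=F$. By Lemma \ref{moment}, $F$ is a multiple of the spin-spin coupling on $E\otimes\R^d$. This operator is traceless and has two eigenspaces, corresponding to the two values of the total spin. Their dimensions are $4$ and $8$ for $d=3$, and $4$ and $12$ for $d=4$.

Condition \eqref{four} holds exactly when one of the two eigenvalues is $-1$. The other eigenvalue is then positive, so $1+F\ge0$. We obtain two closed systems in each dimension. For $d=3$ they are lines 5 and 6. For $d=4$ they are line 4 with $\nu=1$, and line 7.

\subsection{Proof of Theorem \ref{list}}

In lines 2 and 4, $E$ is the space of all complex-linear, respectively right quaternion-linear, maps from $\R^d$ to $W$. These systems are therefore closed. They are rotation invariant when $so(2)$, respectively the right-acting $su(2)$, acts on $W$ by scalar multiplication. Line 3 is rotation invariant in the same way, and it is closed because $\Phi=0$ for $N=2$. The existence of lines 5--7 has just been shown, and line 8 is constructed below. We now go through the dimensions.

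\medskip\noindent{\em Dimension $d\ge5$.} Here $\s=so(d)$. Appendix {\bf A} shows that \eqref{sym} and Lemma \ref{moment} force $E$ to be the vector representation. This contradicts Lemma \ref{vector}.

\medskip\noindent{\em Dimension $d=3$.} Take $y,z\in\C^3$ with $z\neq 0$, $z\cdot z=y\cdot z=0$ and $y\cdot y=1$. For antisymmetric $X,X'$, the vectors $Xz$ and $X'z$ lie in the span of $y$ and $z$. So $(Xz)\cdot(X'z)=(y\cdot Xz)(y\cdot X'z)$.

Multiplying \eqref{sym} by $z$ on both sides now shows that the two-form $\omega=y\cdot Fz$ satisfies $\omega\wedge\omega=0$. It therefore has rank at most two. By Lemma \ref{moment}, the same is true of $\rho(X)$ for the nilpotent element $X=yz^T-zy^T$. Since $E$ has no trivial summand, $E\otimes\C$ is one copy of spin $1$ or two copies of spin $\frac12$. Lemma \ref{vector} excludes the first possibility. The second gives lines 5 and 6.

\medskip\noindent{\em Dimension $d=4$, with $\pi(\rr)=so(4)=\s_+\oplus\s_-$.} Anticommutators within $\s_+$, or within $\s_-$, are scalar. Multiplication identifies $\s_+\otimes\s_-$ with the traceless symmetric matrices. The traceless part of \eqref{sym} therefore says that
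\[
\rho(X)\wedge\rho(Y)=0\qquad(X\in\s_+,\ Y\in\s_-),
\]
where antisymmetric operators are regarded as two-forms.

Take $X,Y\ne0$, and decompose $E$ into their common kernel and orthogonal planes on which they rotate with speeds $(x_r,y_r)$. Then $x_ry_s+x_sy_r=0$ for $r\ne s$. Neither factor has a fixed vector, so some plane has speeds $(x,y)$ with $xy\ne0$. By Weyl symmetry another plane has speeds $(x,-y)$. The equations then force all other speeds to vanish. Hence $E$ is the representation $(\frac12,\frac12)$, and $N=4$.

Now $F=F_++F_-$ and $*F=F_+-F_-$. The commuting operators $F_\pm$ have the joint eigenvalues $(s\xi,s'\xi')$, where $ss'\ne0$ and all four pairs $\xi,\xi'\in\{1,-3\}$ occur. By \eqref{four}, each pair satisfies
\[
1+s\xi+s'\xi'=0\qquad\text{or}\qquad s\xi-s'\xi'=\kappa .
\]
Two pairs which differ in exactly one entry cannot satisfy the same equation. So the first equation holds either for $(1,1)$ and $(-3,-3)$, or for $(1,-3)$ and $(-3,1)$. The former is impossible. The latter gives $s=s'=\frac12$, and then $1+F$ has the eigenvalue $-2$. Thus this case does not occur.

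\medskip\noindent{\em The remaining cases.} Either $d=2$, or $d=4$ and $\pi(\rr)=\s$ is one factor $su(2)$. After a reflection of $\R^d$ if necessary,
\[
F=\sum_r\omega_rI_r,\qquad\omega_r(a,b)=\langle\Omega_ra,b\rangle ,
\]
where the $I_r$ are the left multiplications by the imaginary units of $\C$ or $\HH$. Equation \eqref{sym} gives $\Phi(a,b,c)=\sum_r\cyc\omega_r(b,c)\,\Omega_ra$. Comparing with the definition of $\Phi$, we find
\begin{equation}\label{syz}
\sum_r\cyc\omega_r(b,c)\,(aI_r-\Omega_ra)=0 .
\end{equation}
Suppose that $aI_r\in E$ for all $a$ and $r$. Then $E$ is a right vector space over $\C$ or $\HH$, with the Hermitian form $a^Tb$. An orthonormal basis consists of isometries whose ranges are orthogonal and span $W$. This is line 2 or line 4.

Let $d=2$, so that there is a single form $\omega$. If its rank is at least four, exterior multiplication by $\omega$ is injective on one-forms. Then \eqref{syz} gives $aI_1=\Omega_1a$, and we are in line 2. If the rank is two, \eqref{syz} shows that every $a\in\ker\Omega_1$ is zero. So $N=2$, and $F(e_1,e_2)=sI_1$ with $s>0$ in a suitable orthonormal basis. Positivity gives $s\le1$. The value $s=1$ is line 2, and $s=\cos2\theta<1$ is line 3.

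Let $d=4$. By Lemma \ref{moment}, the $\Omega_r$ are a fixed non-zero multiple of the generators $\rho(I_r)$. Suppose that $E=E_1\oplus E_2$ is a non-trivial orthogonal decomposition under $\s$. The three forms $\omega_r$ are linearly independent on $E_2$. Taking $a\in E_1$ and $b,c\in E_2$ in \eqref{syz} gives $aI_r=\Omega_ra$ on $E_1$. The same holds on $E_2$, and we are in line 4.

Suppose instead that $E$ is irreducible under $\s$. Its commutant is $\R$ if the spin is an integer, and then $N$ is odd. It is $\HH$ otherwise, and then $4$ divides $N$. Since $\s$ is an ideal, $\dim\rho(\rr)$ is at most $3$ in the first case and at most $6$ in the second. By \eqref{trans}, $N=3$ or $N=4$. The case $N=4$ was solved above.

For $N=3$ we have $\varphi=0$, so closure means $\Phi=0$. In a suitable basis, $F(e_2,e_3)=sI_1$ and cyclically, with $s\neq0$. Then
\[
e_r^T\Phi(e_1,e_2,e_3)=(s-2s^2)I_r ,
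\]
so closure is equivalent to $s=\frac12$. For this value the same computation shows that $1+F$ annihilates the vectors $\sum_re_r\otimes I_ry$. They form the four-dimensional subspace of total spin $\frac12$. Since $F$ is traceless, it equals $\frac12$ on the eight-dimensional subspace of spin $\frac32$. Thus $1+F\ge0$, and we obtain line 8. \qed

\section{Interacting $S$-matrices with prescribed supercharges}

Two-body scattering imposes no further restriction on the supercharges.

\begin{theorem}\label{exist}
For every supercharge system $(E,W)$ there is a unitary, regular and connected $S$-matrix, commuting with the graded exchange of the particles, whose symmetries include $W$ and all $Q_a^+$ with $a\in E$. If the system is closed, they also include $sch(d)$ and all $Q_a^-$.
\end{theorem}

\begin{proof}
Take $m=1$ and $u=0$. Let $V$ be the complex Clifford algebra $Cl(W)$, with its standard inner product and grading. The space $W$ acts by left multiplication, and the rotations act by automorphisms.

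Let ${\cal M}$ be the space of $V$-valued polynomials in $k\in\R^d$ spanned by the products
\[
a^{(1)}(k)\cdots a^{(r)}(k)\,\chi,\qquad r\ge0,\quad a^{(1)},\dots,a^{(r)}\in E,\quad\chi\in V .
\]
Let ${\cal M}_1$ be the space of their restrictions to the unit sphere. It is finite-dimensional, because $\{a(k),b(k)\}=2\langle a,b\rangle k^2$. Let $\Pi$ be the orthogonal projector of $L^2(S^{d-1},V)$ onto ${\cal M}_1$.

The space ${\cal M}_1$ is invariant under rotations, the antipodal map, the grading, right multiplication by $Cl(W)$, and the Hermitian operators $a(\hat k)$. So $\Pi$ commutes with all of these. In particular its kernel $\Pi(\hat k',\hat k)$ is a polynomial with values in the even part of $Cl(W)$, acting from the left.

On $V\otimes V$ the matrices $w_\pm=(w\otimes1\pm Z\otimes w)/\sqrt2$ generate two anticommuting copies of $Cl(W)$. Let $\Pi_-$ be obtained from $\Pi$ by the substitution $w\mapsto w_-$. It acts on the direction of the relative momentum $k$, at fixed $|k|$ and fixed total momentum. We define
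\[
S=1-2\Pi_- .
\]
This operator is unitary, Galilei invariant and regular. It commutes with the exchange, which sends $k$ to $-k$ and $w_-$ to $-w_-$. Since
\[
\Delta(w)=\sqrt2\,w_+,\qquad\Delta(Q_a^+)=\frac1{\sqrt2}\,a(p_1+p_2)_++\sqrt2\,a(k)_- ,
\]
both $w$ and $Q_a^+$ are symmetries.

The space ${\cal M}_1$ contains the constants, so $\int\Pi(\hat k',\hat k)\,d\hat k=1$. Hence no non-zero vector of $V\otimes V$ is annihilated by all the amplitudes. This implies (C1) and (C2).

Now let the system be closed. If $E=0$, then ${\cal M}_1$ consists of the constants. If $E\ne0$, let the $Q^\pm_a$ act on polynomials in $k$. The operator $Q_b^-$ annihilates the constants, and the operators \eqref{QS} preserve them. By \eqref{triple} and induction on $r$, the operators \eqref{QS} preserve ${\cal M}$. By a second induction, so does $Q_b^-$. Thus ${\cal M}$ is invariant under $K$ and $H_0$. Being spanned by homogeneous polynomials, it is also invariant under $D$.

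The spherical Laplacian is a quadratic expression in $H_0,D,K$. So in both cases it preserves ${\cal M}_1$ and commutes with $\Pi$. It follows that $S$ commutes with the Laplacian in $k$, and hence with $\Delta(K)$. Part {\em iii}) of Theorem \ref{main} completes the proof.
\end{proof}

For $E=0$ and $d=3$, this $S$ changes the sign of the $s$-wave, as for a contact interaction at infinite scattering length. In general it changes the sign of the whole supermultiplet generated by the $s$-wave. In line 1 the space $E$ can carry any real representation of the rotations. So an interacting Galilean $S$-matrix can have any number of supercharges, and they can have any spin.

\section{Color gradings and the L\'evy-Leblond equation}

Let $\Gamma$ be a finitely generated abelian group. Let $\varepsilon:\Gamma\times\Gamma\to U(1)$ be a commutation factor, that is, a bicharacter with $\varepsilon(\alpha,\beta)\varepsilon(\beta,\alpha)=1$. We now let $V$ be $\Gamma$-graded, with $m$, $u$, the spin and $S$ of degree zero. An operator $A$ of degree $\gamma$ acts on two particles by the color Leibniz rule
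\[
\Delta_\varepsilon(A)(\psi\otimes\chi)=A\psi\otimes\chi+\varepsilon(\gamma,\alpha)\,\psi\otimes A\chi\qquad(\deg\psi=\alpha).
\]
{\em Color symmetries} are defined by \eqref{cons}, with $\Delta_\varepsilon$ in place of $\Delta$.

Define a parity by $(-1)^{|\alpha|}=\varepsilon(\alpha,\alpha)$. As in \cite{sch}, there is a bicharacter $\sigma$ with
\[
(-1)^{|\alpha||\beta|}\varepsilon(\alpha,\beta)=\sigma(\alpha,\beta)\,\sigma(\beta,\alpha)^{-1}.
\]
Indeed, choose generators $g_i$ of cyclic factors of $\Gamma$. Let $\sigma(g_i,g_j)$ equal the left-hand side for $i<j$, and $1$ otherwise.

Let $U$ multiply a two-particle state of degrees $(\alpha,\beta)$ by $\sigma(\alpha,\beta)$. Let $Y_\gamma$ multiply a one-particle state of degree $\alpha$ by $\sigma(\gamma,\alpha)$. The {\em Klein transform} $S^\sigma=USU^{-1}$ is an $S$-matrix for ordinary bosons and fermions. Its matrix elements differ from those of $S$ by constant phases.

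\begin{theorem}\label{color}
An operator $A$ of degree $\gamma$ is a color symmetry of $S$ if and only if $A^\sigma=AY_\gamma^{-1}$ is a symmetry of $S^\sigma$. If $S^\sigma$ is regular and connected, the color symmetries form a finite-dimensional color Lie superalgebra, and they have the following form.
\begin{itemize}
\item[i)] For $\gamma=0$, $A$ is a combination of Schr\"odinger generators plus a constant matrix.
\item[ii)] For $\gamma\ne0$ with $\varepsilon(\gamma,\gamma)=1$, $A$ is a constant matrix.
\item[iii)] For $\varepsilon(\gamma,\gamma)=-1$, $A=(Q_a^++Q_b^-+q)Y_\gamma$. Here $q$ is constant, $a,b\in E\otimes\C$, and $(E,W)$ is the supercharge system of $S^\sigma$.
\end{itemize}
If $K$ is a symmetry and $E\ne0$, then $(E,W)$ is in the list of Theorem \ref{list}.
\end{theorem}

\begin{proof}
On a state $\psi\otimes\chi$ of degrees $(\alpha,\beta)$,
\[
U\Delta_\varepsilon(A)U^{-1}(\psi\otimes\chi)=\sigma(\gamma,\beta)\,A\psi\otimes\chi+(-1)^{|\gamma||\alpha|}\sigma(\gamma,\alpha)\,\psi\otimes A\chi .
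\]
Thus $U\Delta_\varepsilon(A)U^{-1}=\Delta(A^\sigma)(Y_\gamma\otimes Y_\gamma)$. The last factor depends only on the total degree, so it commutes with $S^\sigma$. Moreover $(A^\sigma)^\dagger$ is a multiple of $(A^\dagger)^\sigma$. This proves the equivalence.

For $B$ of degree $\delta$ we have $A^\sigma B^\sigma=\sigma(\gamma,\delta)^{-1}(AB)^\sigma$. So the color bracket $AB-\varepsilon(\gamma,\delta)BA$ corresponds to a multiple of the supercommutator. The rest follows from Theorems \ref{main} and \ref{list}, since the Schr\"odinger generators have degree zero.
\end{proof}

We return to the L\'evy-Leblond square root of the free Schr\"odinger equation. Half of the components of a solution satisfy the Schr\"odinger equation and determine the other half \cite{ll}. The solutions therefore form a one-particle space of the kind considered here. The $\Z_2\times\Z_2$-graded superalgebra of \cite{aktt,aktt2} has the commutation factor $(-1)^{\alpha_1\beta_1+\alpha_2\beta_2}$. Its sector of degree $00$ contains the anticommutators of the translations, that is, the operators $p_ip_j$.

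\begin{corollary}\label{lle}
Let $d\ge2$.
\begin{itemize}
\item[i)] If the operators $p_ip_j$ are symmetries of a regular $S$-matrix, then all its amplitudes vanish. So the $\Z_2\times\Z_2$-graded superalgebra of the free L\'evy-Leblond equation, acting additively, is incompatible with scattering.
\item[ii)] For the same commutation factor there are interacting unitary $S$-matrices invariant under $sch(d)$ and under two commuting square roots of $H_0$, of degrees $10$ and $01$.
\end{itemize}
\end{corollary}

\begin{proof}
If an amplitude were non-zero, \eqref{intertw} and Lemma \ref{boltz} would show that each function $p_ip_j$ has the form \eqref{quad}. This is false for $d\ge2$, which proves {\em i}).

For {\em ii}), take line 1 with $N=2$, and give the two copies of $\R^d$ in $W$ the degrees $10$ and $01$. The space ${\cal M}_1$ of Section {\bf 5} is then $\Z_2\times\Z_2$-graded, so the $S$-matrix constructed there has degree $00$. By Theorem \ref{color}, its inverse Klein transform has the required symmetries.
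\end{proof}

\section{Conclusions}

In two or more space dimensions, a connected interaction reduces the matrix Weyl algebra of free symmetries to a finite-dimensional algebra. The Schr\"odinger algebra is the largest possible space-time part, and the supercharges are described by an orthogonal multiplication. With conformal invariance they belong to the table of Theorem \ref{list}. In three space dimensions, for example, there are the orthosymplectic family and exactly two further cases, both with $N=4$.

This answers, for scattering, the question raised by \cite{aktt}. Color symmetries of interacting non-relativistic particles exist, and they are the Klein twists of the supersymmetries classified here. For $d\geq2$, the particular algebra found for the free L\'evy-Leblond equation is not among them.

Some comments on the scope of the results are needed. As in \cite{cm,hls}, we consider charges which act additively on asymptotic states. Appendix {\bf B} removes this assumption from the conformal classification. The constant matrices in Theorem \ref{main} depend on the model, like the internal symmetries of the relativistic theorems, and here they need not commute with the spin. The restriction $d\ge2$ is essential, because an elastic collision of equal masses on a line only permutes the momenta.

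Finally, Theorem \ref{exist} constructs two-body $S$-matrices, whose full symmetry algebra may be larger than the prescribed one. We do not claim that they come from local Lagrangians. It would be interesting to find local many-body theories for lines 3, 6, 7 and 8.

\section*{Appendix A: On the closure condition in five or more dimensions}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $d\ge5$, and consider a closed system with $F\ne0$. We prove that $E$ is the vector representation of $\s=so(d)$.

Extend all bilinear forms to the complexifications, and put $(X,Y)=\frac12\tr XY$ on $so(d,\C)$. Define $\mu(a,b)$ by $(X,\mu(a,b))=\langle\rho(X)a,b\rangle$. By Lemma \ref{moment}, $F$ is a non-zero multiple of $\mu$. We have $\mu(a,b)^\dagger=\mu(\bar b,\bar a)$. Equation \eqref{sym}, with the arguments $a,\bar a,b,\bar b$, therefore says that
\begin{equation}\label{herm}
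\{\mu(a,\bar a),\mu(b,\bar b)\}-\{\mu(a,\bar b),\mu(a,\bar b)^\dagger\}+\{\mu(a,b),\mu(a,b)^\dagger\}\quad\text{is scalar}.
\end{equation}

Let $h_j$ be the standard orthonormal Cartan generators, $\epsilon_j$ the dual weights, and $z_j\in\C^d$ a unit vector of weight $\epsilon_j$. Normalize the root vectors by $(X_\beta,X_\beta^\dagger)=1$. For the roots $\pm\epsilon_i\pm\epsilon_l$, and for the roots $\pm\epsilon_i$ when $d$ is odd, we have
\[
[X_\beta,X_\beta^\dagger]=\sum_j\beta_jh_j,\qquad z_j^\dagger\{X_\beta,X_\beta^\dagger\}z_j=|\beta_j| .
\]

Let $a\in E\otimes\C$ be a unit highest weight vector, of weight $\lambda$. Then $\lambda\neq0$ and $\lambda_1\ge\lambda_2\ge0$. Let $\beta$ be a positive root with $\lambda\cdot\beta>0$. The vector $b=\rho(X_\beta^\dagger)a/\sqrt{\lambda\cdot\beta}$ is a unit vector of weight $\lambda-\beta$, and
\[
\mu(a,\bar a)=\sum_j\lambda_jh_j,\qquad\mu(b,\bar b)=\sum_j(\lambda_j-\beta_j)h_j,\qquad\mu(a,\bar b)=\sqrt{\lambda\cdot\beta}\,X_\beta .
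\]
Taking the expectation value of \eqref{herm} in $z_j$, we find that
\[
f_j=2\lambda_j(\lambda_j-\beta_j)-(\lambda\cdot\beta)|\beta_j|+y_j
\]
does not depend on $j$. Here $y_j\ge0$ is the contribution of the last term. The element $\mu(a,b)$ has weight $2\lambda-\beta$, so it vanishes unless this weight is zero or a root.

Suppose that $\lambda_1=\lambda_2$. Choose $\beta$ with $\beta_1=1$, $\beta_2=0$ and $\lambda\cdot\beta>0$. For odd $d$ we can take $\epsilon_1$, and for even $d\ge6$ one of $\epsilon_1\pm\epsilon_3$. The weight $2\lambda-\beta$ has the first two coordinates $2\lambda_1-1$ and $2\lambda_1\ge1$. It is not zero, and if it is a root, its first coordinate vanishes. Hence $y_1=0$. Then $f_1<2\lambda_1^2\le f_2$, a contradiction.

So $\lambda_1-\lambda_2$ is a positive integer. Suppose that $\lambda_1\ge\frac32$, and take $\beta=\epsilon_1+\epsilon_2$. The first coordinate of $2\lambda-\beta$ is at least $2$, so $\mu(a,b)=0$. Then
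\[
f_1-f_2=2(\lambda_1-\lambda_2)(\lambda_1+\lambda_2-1)>0 ,
\]
again a contradiction. Therefore $\lambda=\epsilon_1$, and $E$ is a sum of vector representations.

Suppose that there are two orthogonal summands. Choose $e,a$ in the first and $b,c$ in the second, such that $F(e,a)=F(b,c)$ generates the rotations of a plane. By \eqref{sym} the square of this generator would be scalar, which it is not. So $E$ is a single vector representation. \qed

\section*{Appendix B: On unitary super Schr\"odinger algebras}

Long-range forces can add non-additive terms to the conformal generators. We show that the table of Theorem \ref{list} is not affected, by deriving a closed system directly from the algebra.

Consider a finite-dimensional Lie superalgebra of operators on a pre-Hilbert space, closed under adjoints. Suppose that its even part is spanned by a copy of $sch(d)$, with Hermitian generators and central mass $M>0$, and by operators which commute with $H_0,D,K,P,G$. We claim that its supercharges of non-zero scaling weight are described by a closed system.

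Normalize the $sl(2)$ weights so that $H_0,P,G,K$ have the weights $2,1,-1,-2$. The Hermitian odd elements form a finite-dimensional real $sl(2,\R)$-module. A non-zero weight vector in it has a non-zero square, of twice the weight. So the odd weights are $0$ and $\pm1$, and the odd part consists of singlets and doublets.

Denote the Hermitian odd elements of weight $1$ by $Q_a^+$, with $a$ in a real vector space $E$. Put
\[
Q_a^-=-i[K,Q_a^+],\qquad a_j=-i[G_j,Q_a^+],
\]
and let $W$ be the real span of the $a_j$. It consists of singlets. By weight, $[P,Q_a^+]=0$. Since $M$ is central, $[P,W]=0$. Applying $\ad K$ gives $[G,W]=0$.

For $w\in W$, the element $\{w,Q_a^+\}$ has weight $1$, so it is a combination of the $P_j$. Commuting with $G_j$ shows that
\[
\{w,w'\}=2\langle w,w'\rangle M,\qquad\{w,Q_a^+\}=2\sum_j\langle w,a_j\rangle P_j
\]
for a Euclidean structure on $W$. The square $(Q_a^+)^2$ has weight $2$, so it is a multiple of $H_0$, non-zero if $a\neq0$. Two commutators with $G$ give \eqref{hurwitz}. Thus $E$ embeds in ${\rm Hom}(\R^d,W)$ as a supercharge system.

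These relations, and their images under $\ad K$, determine the action of the $Q_a^\pm$ on the span of $P$, $G$ and $W$. It is the same action as in Section {\bf 2} with $m=1$. The element $[\{Q_a^+,Q_b^-\},Q_c^+]$ is odd, anti-Hermitian and of weight $1$. Its commutators with the $G_j$ are computed from that action alone, so \eqref{triple} holds. Hence $[abc]\in E$, and the system is closed. \qed

\end{document}
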